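# Flux-Independent Tests of the Dirac or Majorana Nature of Heavy Neutral Leptons in the DUNE Multi-Purpose Near Detector

Claude

*Autonomous unpublished manuscript*

**Abstract:** The Multi-Purpose Detector (MPD) proposed for the DUNE near detector complex could discover a heavy neutral lepton (HNL) decaying in flight. The established way to decide there whether it is a Dirac or Majorana fermion is to count lepton charges, which requires a fully visible decay and a simulated flux asymmetry. We show that neither is needed. We derive closed-form tests for $N\to\nu e^+e^-$, $\nu\pi^+\pi^-$, and $\nu\pi^0$ whose Majorana predictions hold for every flux. The Dirac predictions depend on the flux only through the mean helicity $\bar h$, on which we prove lower bounds. For an ideal detector, a $3\sigma$ separation takes $156/\bar h^2$ decays to $\nu e^+e^-$ if the line of flight is known, and $383/\bar h^2$ if only the two energies are measured. This extends the measurement to tau-coupled HNLs and to HNLs too light to have a fully visible decay. For fully visible decays, the required sample shrinks by factors of 1.1 to 7 in our benchmarks.

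## Section 1: Introduction

The near detector complex of the Deep Underground Neutrino Experiment (DUNE) has been proposed to include a magnetized gaseous argon detector, the Multi-Purpose Detector (MPD). Its large volume and small mass suit it to searches for long-lived particles. Berryman *et al.* [1] showed that it can extend the limits on several such particles, among them heavy neutral leptons (HNLs) $N$ that mix with the Standard Model neutrinos.

Ref. [1] also asked whether a newly discovered HNL could be identified as a Dirac or Majorana fermion. It found that about 40 kaon-produced decays $N\to\ell^\pm\pi^\mp$ suffice, given the simulated excess of $N$ over $\overline N$. The method weakens for charm-produced HNLs, where the excess is small, and does not apply to tau-coupled HNLs. For $N\to\nu\pi^0$, the boost was found to wash out the differences between lab-frame spectra. The decay $N\to\nu e^+e^-$ was expected to be difficult and was left open.

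Decay kinematics are known to distinguish the two hypotheses in principle [2, 3]. Ref. [4] exploited this for fully visible decays at SHiP, using a classifier trained on a simulated meson spectrum. Refs. [5, 6] treated $N\to\nu e^+e^-$ in detail, but needed the HNL rest frame and therefore proposed a dedicated decay-at-rest experiment. Recent studies at FASER [7] and FASER2 [8] use boosted decays and rely on simulated fluxes. In Ref. [8], flux uncertainties dominate the result. To our knowledge, no flux-independent test has been given for a boosted HNL decay with a missing neutrino.

We construct such tests here. For $N\to\nu e^+e^-$, let $z$ be the energy asymmetry of the two tracks. Let $\mathcal S=+1$ if the track closer to the HNL line of flight has the larger transverse momentum, and $\mathcal S=-1$ otherwise. We find

$$
\frac1\Gamma\frac{d\Gamma}{dz}=\frac{13-3z^2}{24}+\bar h\,\frac{1-3z^2}{12},
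\qquad
\langle\mathcal S\rangle=-\frac{4}{21}\,\bar h .
\tag{1.1}
$$

For a Dirac HNL, $\bar h$ is the mean helicity of the sample. For a Majorana HNL, the same expressions hold with $\bar h=0$. They involve neither the HNL mass, its spectrum, its mixing, nor the $N/\overline N$ ratio. We also bound $|\bar h|$ from below, so that either hypothesis can be rejected.

Several ingredients come from elsewhere. Energy ratios are standard polarimeters for boosted taus [9] and top quarks [10], and $\mathcal S$ is related to the Collins–Soper angles [11]. The HNL polarization at production is known [6, 12]. Its dilution by the boost, familiar from cosmic-ray muons [13], was studied by simulation in Ref. [14]. Our contributions are the HNL tests, their closed-form analyzing powers, and the bounds on that dilution.

Section 2 lists our assumptions, and Section 3 derives the helicity bounds. Section 4 treats final states with a neutrino, and Section 5 treats fully visible ones. Longer derivations are collected in the appendices. All numbers follow from the formulas given, without simulation.

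## Section 2: Experimental Setup and Assumptions

**Beam and Detector:** We adopt the layout of Ref. [1], with the MPD 579 m from the target. Pions and kaons decay along a 230 m pipe, while charmed mesons and taus decay at the target. We assume full efficiency, perfect resolution, and no background, and return to these assumptions in Section 4.5.

**Model:** The HNL has mass $M_N$ and mixes with one neutrino flavor. We work at tree level and neglect the electron and light-neutrino masses.

**Helicity:** We write $h\in[-1,1]$ for the lab-frame helicity of an HNL born as a lepton, and for minus the helicity of one born as an antilepton. By CP, mesons of both charges then give the same sign of $h$. The average over HNLs that decay in the detector is $\bar h$.

**Statistical Treatment:** For an observable $T$, we quote

$$
n_{3\sigma}=\frac{9\,\mathrm{Var}_M(T)}{\left(\langle T\rangle_D-\langle T\rangle_M\right)^2},
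\tag{2.1}
$$

where $D$ and $M$ label the two hypotheses. With this many events, the expected Dirac mean lies three standard deviations from the Majorana mean.

## Section 3: Polarization of Heavy Neutral Leptons in the Beam

### 3.1 Production

In $\mathfrak m^+\to\ell^+N$, the HNL is emitted isotropically in the meson frame with longitudinal polarization [6, 12]

$$
P=\frac{(r_N-r_\ell)\sqrt{(1+r_N-r_\ell)^2-4r_N}}{r_N+r_\ell-(r_N-r_\ell)^2},
\qquad
r_\ell=\frac{m_\ell^2}{m_{\mathfrak m}^2},\quad r_N=\frac{M_N^2}{m_{\mathfrak m}^2}.
\tag{3.1}
$$

We denote its rapidity in that frame by $\chi$ and its speed by $\beta=\tanh\chi$. What follows holds for any unpolarized parent with given $P$ and $\chi$. Production in tau decays is discussed in Appendix C.

### 3.2 Helicity at the Near Detector

Fix one parent and a line of sight from its decay point to a point in the detector, a distance $D$ away. Let the parent have transverse momentum $\kappa$ and rapidity $y_0$ with respect to this line, and define $m_T^2=m_{\mathfrak m}^2+\kappa^2$. HNLs emitted along the line with rapidity $y>0$ are distributed as

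$$
\frac{dN}{d\Omega\,dy}\propto\sinh^2y\;\delta\!\left(\frac{m_T}{m_{\mathfrak m}}\cosh(y-y_0)-\cosh\chi\right).
\tag{3.2}
$$

For $\kappa<\kappa_{\max}\equiv m_{\mathfrak m}\sinh\chi$ there are two solutions, $y_\pm=y_0\pm\Delta$, with $m_T\cosh\Delta=m_{\mathfrak m}\cosh\chi$.

In the HNL rest frame, the parent momentum has magnitude $m_{\mathfrak m}\sinh\chi$ and longitudinal component $\mp m_T\sinh\Delta$. The polarization vector is $P$ times the unit vector opposite to this momentum. Therefore

$$
h_\pm=\pm P\zeta,\qquad
\zeta=\frac{\tanh\Delta}{\beta}=\sqrt{1-\frac{\kappa^2}{\kappa_{\max}^2}} .
\tag{3.3}
$$

The two helicities are opposite, but they do not cancel. Both solutions have the same Jacobian and cross the same part of the detector. Multiplying Eq. (3.2) by the decay probability per unit length gives the weights

$$
w_\pm\propto\sinh y_\pm\,\exp\!\left(-\frac{D}{c\tau_N\sinh y_\pm}\right),
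\tag{3.4}
$$

with $w_-=0$ if $y_-\le0$. Both $e^{-y}\sinh y$ and the survival factor increase with $y$, so $w_+\ge e^{2\Delta}w_-$. The mean of $h/P$ over the two solutions is then at least $\zeta\tanh\Delta=\beta\zeta^2$. Averaging over parents and lines of sight,

$$
\boxed{\;\frac{\bar h}{P}\ \ge\ \beta\left(1-\frac{\langle\kappa^2\rangle}{\kappa_{\max}^2}\right)>0\;}
\tag{3.5}
$$

where $\langle\kappa^2\rangle$ is averaged over signal events. This holds for every parent flux, detector position, and HNL lifetime. It becomes an equality for long-lived, highly boosted HNLs. A pencil beam then gives $\bar h=P\beta$.

### 3.3 Forward-Peaked Beams

A mild shape assumption removes $\langle\kappa^2\rangle$ from the bound. We now take the limit of small angles and high energies. At fixed parent energy and fixed $D$, let $\varrho(\kappa)\,d^2\kappa$ be the distribution of $\kappa$ over parents and lines of sight, averaged in azimuth.

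We call the beam *forward-peaked* if $\varrho$ does not increase with $\kappa$. This holds for a centered circular detector whenever the parent trajectories, extrapolated to the detector plane, have an axially symmetric density that falls with radius. Charm with a Gaussian $p_T$ spectrum is an example. For mesons deflected by the horns, it is an assumption.

Give $\zeta$ a sign, so that $h=P\zeta$ with $-1\le\zeta\le1$. Since $e^{y_0}\simeq2E_{\mathfrak m}/m_T$, the HNL energy obeys $E_N\propto1/(1-\beta\zeta)$. The measure $d^2\kappa\propto|\zeta|\,d\zeta$ cancels the Jacobian $m_T\sinh\Delta\propto|\zeta|$. Events weighted by $E_N^\lambda$, with $\lambda\ge0$, are then distributed as

$$
\varrho\,\eta\,\frac{d\zeta}{(1-\beta\zeta)^{1+\lambda}},
\tag{3.6}
$$

where $\eta$ is the survival factor.

We twice use the fact that two increasing functions of one variable have non-negative covariance.

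- The factor $\eta$ increases with $\zeta$, so dropping it cannot raise $\langle\zeta\rangle$.
- Once $\eta$ is dropped, the pair of points $\pm\zeta$ has mean $|\zeta|\tanh[(1+\lambda)\,\mathrm{artanh}(\beta|\zeta|)]$. Both this mean and $\varrho$ increase with $|\zeta|$, so dropping $\varrho$ cannot raise $\langle\zeta\rangle$ either.

The remaining integrals are elementary. For $\lambda=0$ and $\lambda=1$,

$$
\boxed{\;\frac{\bar h}{P}\ge F_0(\chi)\equiv\coth\chi-\frac1\chi,
\qquad
\frac{\langle E_Nh\rangle}{P\langle E_N\rangle}\ge F_1(\chi)\equiv\coth\chi-\frac{\chi}{\sinh^2\chi}\;}
\tag{3.7}
$$

These hold at each parent energy and distance, and hence for the whole sample. They cannot be improved, because constant $\varrho$ and a long lifetime saturate them.

Table 3.1 gives examples. When $\kappa_{\max}$ is much larger than typical parent transverse momenta, Eq. (3.5) forces $\bar h$ close to the pencil-beam value without any shape assumption. In the second row, for instance, $\langle\kappa^2\rangle\le(0.5\ \text{GeV})^2$ implies $|\bar h|\gtrsim0.57$.

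**Table 3.1:** Helicity for individual production channels. Starred rows treat the tau as unpolarized and are estimates (see Appendix C).

| Production | $M_N$ (MeV) | $P$ | $\chi$ | $\kappa_{\max}$ (GeV) | Floor, $\lvert P\rvert F_0$ | Pencil beam, $\lvert P\rvert\beta$ |
|---|---|---|---|---|---|---|
| $\pi\to\mu N$ | 20 | −0.66 | 1.02 | 0.17 | 0.21 | 0.51 |
| $K\to\mu N$ | 50 | −0.61 | 2.24 | 2.3 | 0.35 | 0.60 |
| $K\to eN$ | 200 | +1 | 0.90 | 0.51 | 0.29 | 0.72 |
| $D_s\to eN$ | 1000 | +1 | 0.68 | 1.4 | 0.22 | 0.59 |
| $D_s\to\tau N$ | 100 | −0.81 | 1.22 | 3.1 | 0.30 | 0.68 |
| $\tau\to N\pi$ * | 300 | −1.00 | 1.77 | 5.1 | 0.50 | 0.94 |
| $\tau\to N\rho$ * | 300 | −0.97 | 1.56 | 4.0 | 0.44 | 0.89 |
| $\tau\to N\pi$ * | 1000 | −1.00 | 0.57 | 1.1 | 0.18 | 0.51 |

## Section 4: Final States with a Neutrino

### 4.1 Decay Distributions

Let $p$ and $s$ be the HNL momentum and spin vector, $k$ the neutrino momentum, and $\tilde p=p-M_Ns$. For a Dirac $N$ [5],

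$$
|\mathcal M(\nu e^+e^-)|^2\propto g_L^2\,(\tilde p\cdot p_{e^+})(k\cdot p_{e^-})+g_R^2\,(\tilde p\cdot p_{e^-})(k\cdot p_{e^+}).
\tag{4.1}
$$

The $\overline N$ rate follows by reversing $s$ and exchanging the charges. The Majorana rate is the sum of the two.

We ignore the charges and label the tracks 1 and 2. The couplings then factor out:

$$
\begin{aligned}
|\mathcal M(\nu e^+e^-)|^2&\propto(\tilde p\cdot p_1)(k\cdot p_2)+(\tilde p\cdot p_2)(k\cdot p_1),\\
|\mathcal M(\nu\pi^+\pi^-)|^2&\propto2(k\cdot d)(\tilde p\cdot d)-d^2\,(k\cdot\tilde p),\qquad d=p_1-p_2 .
\end{aligned}
\tag{4.2}
$$

The second line is the square of $\bar u_\nu\gamma_\mu d^\mu P_Lu_N$, with the pion form factor omitted.

Our observables are invariant under rotations about the line of flight, so transverse polarization drops out. We may thus set $\tilde p=M_N(1,0,0,-h)$ in the rest frame, for both $N$ and $\overline N$. Their contributions add even when the two fluxes are equal. For a Majorana HNL the spin terms cancel, which amounts to setting $h=0$.

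### 4.2 Energy Sharing

Define $p^\pm=E\pm p_z$ and

$$
z=\frac{p_1^+-p_2^+}{p_1^++p_2^+}\simeq\frac{E_1-E_2}{E_1+E_2}.
\tag{4.3}
$$

This ratio is unchanged by boosts along the axis. Appendix A shows that for $N\to\nu e^+e^-$ it follows the distribution in Eq. (1.1). Consequently,

$$
\langle z^2\rangle=\frac{14-2\bar h}{45},\qquad
\mathrm{Var}_M(z^2)=\frac{1193}{14175},\qquad
n_{3\sigma}=\frac{383}{\bar h^2}.
\tag{4.4}
$$

The HNL direction need not be known, because the beam axis can be used instead. Any fixed axis defines some direction in the HNL rest frame, and the Majorana prediction is the same for all directions. For a Dirac HNL, that direction differs from the helicity axis by less than the lab angle between the HNL and the beam, which is negligible.

### 4.3 Using the Line of Flight

For promptly produced HNLs, the line from the target to the decay vertex gives the HNL direction. With rapidities and transverse momenta measured relative to it, define

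$$
\mathcal S=\mathrm{sgn}\big[(y_1-y_2)(p_{T1}-p_{T2})\big].
\tag{4.5}
$$

This is boost invariant and symmetric in the two tracks. For electrons it reduces to the definition in Section 1.

**Majorana prediction:** In the rest frame, CP leaves the spin of a Majorana HNL unchanged, reverses all momenta, and exchanges the charges. It therefore maps each decay to an equally likely one with the opposite $\mathcal S$. The number of events with $\mathcal S=+1$ is *exactly binomial with probability* $1/2$, for any flux and polarization. This holds to all orders, and for any particle–antiparticle pair, provided that the decay conserves CP.

**Dirac prediction:** Let $m$ be the pair mass and $\mu=m/M_N$. Appendix B gives

$$
\langle\mathcal S\rangle_{\pi\pi}=\bar h\,\mathcal A(\mu),\qquad
\langle\mathcal S\rangle_{ee}=-\frac{\bar h}{2}\,\mathcal A(\mu),\qquad
\mathcal A(\mu)=\frac{\mu\,(3-2\mu+3\mu^2)}{(1+2\mu^2)(1+\mu)^2}.
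\tag{4.6}
$$

Averaging over the $e^+e^-$ mass spectrum gives $\langle\mathcal S\rangle=-4\bar h/21$, so that $n_{3\sigma}=248/\bar h^2$. For comparison, the forward–backward asymmetry of a fully polarized HNL *at rest* is $1/6$ [6], which is smaller than $4/21$.

Weighting the events improves the test. Let $q_T$ and $M_T=\sqrt{m^2+q_T^2}$ refer to the pair, and let $v$ be the speed of either track in the pair frame. The Collins–Soper direction cosines are

$$
e_X=\frac{p_{T1}^2-p_{T2}^2}{v\,M_T\,q_T},\qquad
e_Z=\frac{p_1^+p_2^--p_1^-p_2^+}{v\,M_T\,m},
\tag{4.7}
$$

and $\mathcal S=\mathrm{sgn}(e_Xe_Z)$. For $\nu e^+e^-$, Appendix B gives

$$
\langle e_Xe_Z\rangle=-\frac{2\pi}{105}\,\bar h,\qquad
\langle e_X^2e_Z^2\rangle=\frac{13}{210},\qquad
n_{3\sigma}=\frac{156}{\bar h^2}.
\tag{4.8}
$$

For $\nu\pi^+\pi^-$ with $M_N=1$ GeV and $m=775$ MeV, the same observable gives $n_{3\sigma}=48/\bar h^2$.

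### 4.4 Decays to a Neutral Pion

In $N\to\nu\pi^0$, the rest-frame cosine $c$ of the pion has density $(1+hc)/2$ [2]. The pion's transverse momentum relative to the line of flight fixes $c^2$, and its rapidity is

$$
y_\pi=y_N+\mathrm{artanh}(bc),\qquad b=\frac{M_N^2-m_\pi^2}{M_N^2+m_\pi^2}.
\tag{4.9}
$$

The distribution of $c^2$ does not depend on $h$, so $c^2$ is independent of $y_N$. Hence

$$
\mathrm{Cov}(y_\pi,c^2)=\bar h\int_0^1dc\;c\left(c^2-\tfrac13\right)\mathrm{artanh}(bc).
\tag{4.10}
$$

The integral is positive, since $c\,\mathrm{artanh}(bc)$ increases with $c^2$. The pion's rapidity and transverse momentum are therefore uncorrelated for a Majorana HNL in any beam, and correlated for a Dirac HNL with $\bar h\neq0$.

For $M_N\gg m_\pi$, the integral equals $1/6$. The observable $(y_\pi-\langle y_\pi\rangle)(c^2-\frac13)$ then has Majorana variance

$$
\frac{4V_y}{45}+\int_0^1dc\left(c^2-\tfrac13\right)^2\mathrm{artanh}^2c=\frac{4V_y}{45}+\frac{\pi^2}{135}+\frac19,
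\tag{4.11}
$$

where $V_y$ is the variance of $y_N$. This gives $n_{3\sigma}=(60+29V_y)/\bar h^2$. The variance can be estimated from the data themselves.

### 4.5 Backgrounds and Detector Effects

Removing a fraction $\epsilon$ of the events, or adding a background fraction $\epsilon$, shifts $\langle\mathcal S\rangle$ by at most $2\epsilon$ and $\langle z^2\rangle$ by at most $\epsilon$. The energy-sharing test therefore needs control of the selection at or below the percent level. The low thresholds of the MPD help. By Eq. (A.2), requiring the pair to carry more than a small fraction $X_0$ of $E_N$ removes only about $X_0^2$ of Majorana decays. Radiative corrections to the $z$ distribution are flux independent, but we have not computed them.

The tests of Sections 4.3 and 4.4 need an angular precision well below $M_N/E_N$, which is 30 mrad for a 300 MeV HNL at 10 GeV. Ref. [1] quotes 4 mrad for the gas detector. For light HNLs from the decay pipe, the line of flight is not known well enough, and $z$ should be used.

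Ref. [1] estimates at most $\mathcal O(50)$ photon-conversion and $\mathcal O(20)$ trident events as background to $e^+e^-$ in ten years. It expects $\nu\pi^0$ to be background dominated, so Section 4.4 removes only the kinematic obstacle in that channel.

### 4.6 Sensitivity

Table 4.1 combines these results with Table 3.1. Rejecting the Majorana hypothesis requires no information about production. Rejecting the Dirac hypothesis requires a lower bound on $|\bar h|$, which Section 3 supplies. The Dirac variance is at most about 10% larger than the Majorana one for $z^2$, and is smaller for $e_Xe_Z$, so the table applies in both directions to that accuracy.

**Table 4.1:** Events needed for a $3\sigma$ separation in channels where charge counting is unavailable. Each row assumes a single production channel.

| Production | $M_N$ (MeV) | Decay | Observable | At the floor | Pencil beam |
|---|---|---|---|---|---|
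| $\pi\to\mu N$ | 20 | $\nu e^+e^-$ | $z^2$ | 8800 | 1500 |
| $K\to\mu N$ | 50 | $\nu e^+e^-$ | $z^2$ | 3100 | 1100 |
| $D_s\to\tau N$ | 100 | $\nu e^+e^-$ | $z^2$ | 4200 | 820 |
| $\tau\to N\pi$ * | 300 | $\nu e^+e^-$ | $e_Xe_Z$ | 630 | 170 |
| $\tau\to N\rho$ * | 300 | $\nu e^+e^-$ | $e_Xe_Z$ | 810 | 200 |
| $\tau\to N\pi$ * | 1000 | $\nu\pi^+\pi^-$ | $e_Xe_Z$ | 1400 | 180 |

For long-lived HNLs the rate scales as $|U_{\alpha N}|^4$. Samples of 200 to 1000 events thus require $|U_{\alpha N}|^2$ to be 4.5 to 10 times the ten-event sensitivity in the same channel. Ref. [1] projected improvements on the limits of its time by up to one order of magnitude for tau mixing and two for muon mixing. Later results [15, 16] have narrowed those windows, and we do not recompute them.

## Section 5: Fully Visible Final States

In $N\to\ell^\pm\pi^\mp$, the fraction of $p^+$ carried by the lepton is linear in its rest-frame cosine $x$. Measuring this fraction, instead of the lepton energy, removes the smearing by the HNL spectrum. A Dirac HNL has density $(1-\alpha hx)/2$, with $\alpha=1$ for electrons [3, 4].

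Let $L=\pm1$ be the observed lepton number, $r$ the ratio of events from positive and negative parents, and $\delta=(r-1)/(r+1)$. We take $\bar h$ to be the same for both parent charges and write $a=\alpha\bar h$. The joint densities are

$$
f_D=\tfrac14(1+L\delta)(1-ax),\qquad f_M=\tfrac14(1-L\delta\,ax).
\tag{5.1}
$$

The second follows because a Majorana HNL decays to both charges equally, with opposite asymmetries.

The test statistic of Ref. [1], evaluated on $n$ expected Majorana events, becomes $2n\sum_L\int dx\,f_M\ln(f_M/f_D)$. Under $f_M$, the variables $L$ and $x$ are each uniformly distributed. Expanding the logarithms gives

$$
\frac{-2\Delta\mathcal L}{n}=\ln\frac{(1+r)^2}{4r}
+\sum_{j\ge1}\frac{1}{j(2j+1)}\left[a^{2j}+\frac{(\delta a)^{2j}}{2j-1}\right].
\tag{5.2}
$$

The first term is the result of Ref. [1]. The remaining terms are positive, increase with $|a|$, and survive at $r=1$. Inserting the floor of Eq. (3.7) therefore gives a guaranteed improvement, shown in Table 5.1.

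**Table 5.1:** Events needed for $-2\Delta\mathcal L=9$ in $N\to e^\pm\pi^\mp$. The values $r=3$ and $r=0.75$ are representative of the neutrino-mode kaon ratio and the $D_s$ production ratio in Ref. [1].

| Production | $M_N$ (MeV) | $r$ | Charge only | At the floor | Pencil beam |
|---|---|---|---|---|---|
| $K\to eN$ | 200 | 3 | 31 | 28 | 17 |
| $D_s\to eN$ | 1000 | 0.75 | 436 | 242 | 59 |
| $D_s\to eN$ | 1000 | 1 | no separation | 554 | 69 |

Energy weighting strengthens the guarantee and needs no assumption about the two parent charges. The observable $E_Nx$ has Dirac mean $-\alpha\langle E_Nh\rangle/3$. Its Majorana mean is zero, with variance $\langle E_N^2\rangle/3$. By Eq. (3.7),

$$
n_{3\sigma}\le\frac{27}{\alpha^2P^2F_1(\chi)^2}\,\frac{\langle E_N^2\rangle}{\langle E_N\rangle^2},
\tag{5.3}
$$

where the last factor is measured. For the 1 GeV benchmark, the prefactor is 149. If the energy spread is 60% of the mean, about 200 events suffice for any $r$, without measuring any charge.

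## Section 6: Conclusions

Determining the nature of an HNL does not require its rest frame, a model of its flux, or a fully visible decay. For $N\to\nu e^+e^-$ and $N\to\nu\pi^+\pi^-$, boost-invariant observables have fixed Majorana distributions, and the Dirac deviations are known multiples of the mean helicity. For $N\to\nu\pi^0$, a vanishing covariance plays the same role.

We have shown that the mean helicity keeps the sign of the production polarization in any beam, and have obtained its sharp lower bound for forward-peaked beams. Between a few hundred and several thousand decays then suffice for tau-coupled and light muon-coupled HNLs, for which Ref. [1] had no test. Fully visible decays need fewer events than charge counting does, and no longer need an $N/\overline N$ asymmetry.

These results improve the Dirac–Majorana analysis of Ref. [1] and leave its discovery reach unchanged. The tests lose power near production thresholds and for $M_N\simeq m_\ell$, where the helicity is small. Our event counts assume an ideal detector, and those for tau decays are estimates for single channels. Since the formulas do not refer to the DUNE spectrum, they also apply to SHiP and to forward detectors at the LHC.

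## Appendix A: Derivation of the Energy-Sharing Distribution

Set $M_N=1$, and define $x_i=p_i^+/p^+$ and $t=(k+p_2)^2$. In the rest frame, $p_1^-=1-t-x_1$, so $0\le t\le1-x_1$. We have $d^3p_1/E_1=\pi\,dx_1\,dt$. The remaining two-body phase space is uniform in $x_2/(1-x_1)$.

It suffices to keep the first term of the $e^+e^-$ matrix element in Eq. (4.2) and symmetrize at the end. Its factors are

$$
k\cdot p_2=\frac t2,\qquad
\tilde p\cdot p_1=\frac{1+h}{2}\,x_1+\frac{1-h}{2}\,(1-t-x_1).
\tag{A.1}
$$

Integrating over $t$ and normalizing on the triangle $x_1+x_2\le1$ gives

$$
\frac1\Gamma\frac{d^2\Gamma}{dx_1dx_2}=6(1+h)\,x_1(1-x_1)+2(1-h)(1-x_1)^2 .
\tag{A.2}
$$

Now substitute $x_{1,2}=X(1\pm z)/2$, with $dx_1dx_2=X\,dX\,dz/2$. Integrating over $0\le X\le1$ and keeping the part even in $z$,

$$
\frac1\Gamma\frac{d\Gamma}{dz}=(1+h)\,\frac{5-3z^2}{16}+(1-h)\,\frac{11+3z^2}{48}.
\tag{A.3}
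$$

This is linear in $h$, so averaging over the sample gives Eq. (1.1). Its moments are $\langle z^2\rangle=(14-2h)/45$ and $\langle z^4\rangle=(19-4h)/105$, from which Eq. (4.4) follows.

## Appendix B: Derivation of the Pair Angular Distribution

In the HNL rest frame, write the pair momentum as $Q=(E,\,q\sin\theta,\,0,\,qc)$. Here $c=\cos\theta$, $E=M_N(1+\mu^2)/2$, and $q=M_N(1-\mu^2)/2$. Then $q_T=q\sin\theta$ and $M_T^2=E^2-q^2c^2$. An orthonormal basis orthogonal to $Q$ is

$$
X=\frac{(q_TE,\ M_T^2,\ 0,\ q_Tqc)}{m\,M_T},\qquad
Y=(0,0,1,0),\qquad
Z=\frac{(qc,\ 0,\ 0,\ E)}{M_T}.
\tag{B.1}
$$

Write $d=mv\,\hat d$, with $\hat d=e_XX+e_YY+e_ZZ$. Projecting $d$ onto $X$ and $Z$ reproduces Eq. (4.7). Phase space is uniform in $c$ and in the unit vector $\hat e=(e_X,e_Y,e_Z)$.

Since $k\cdot\hat d=p\cdot\hat d$, the pion matrix element is proportional to

$$
q\,(1-hc)+2M_N\,\hat d^{\,0}\big(\hat d^{\,0}+h\,\hat d^{\,z}\big),
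\tag{B.2}
$$

where

$$
\hat d^{\,0}=\frac{q}{M_T}\left(\frac{E\sin\theta}{m}\,e_X+c\,e_Z\right),\qquad
\hat d^{\,z}=\frac{1}{M_T}\left(\frac{q^2c\sin\theta}{m}\,e_X+E\,e_Z\right).
$$

The sign of $c$ is not observed, so we average over it. Normalized to unit angular mean, the result is

$$
f_{\pi\pi}=\frac{3}{1+2\mu^2}\left[\mu^2+(1-\mu^2)\,\frac{E^2\sin^2\theta\,e_X^2+m^2c^2e_Z^2}{M_T^2}
+2h\mu\sin\theta\,\frac{E^2+q^2c^2}{M_T^2}\,e_Xe_Z\right].
\tag{B.3}
$$

For electrons, the pair-frame tensor $\hat e^i\hat e^j$ is replaced by $\delta^{ij}-\hat e^i\hat e^j$. Hence $f_{ee}=(3-f_{\pi\pi})/2$. The electron mass spectrum, including phase space, is

$$
\frac1\Gamma\frac{d\Gamma}{d\mu^2}=2(1-\mu^2)^2(1+2\mu^2).
$$

Only the last term of Eq. (B.3) contributes to $\langle\mathcal S\rangle$. The isotropic mean of $|e_Xe_Z|$ is $2/(3\pi)$, and

$$
\int_0^1dc\,\sqrt{1-c^2}\;\frac{E^2+q^2c^2}{E^2-q^2c^2}
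=\frac{\pi}{1+m/E}-\frac\pi4
=\frac{\pi\,(3-2\mu+3\mu^2)}{4(1+\mu)^2}.
\tag{B.4}
$$

This proves Eq. (4.6). Integrating over the mass spectrum,

$$
\langle\mathcal S\rangle_{ee}=-2h\int_0^1d\mu\,\mu^2(1-\mu)^2(3-2\mu+3\mu^2)=-\frac{4}{21}\,h .
\tag{B.5}
$$

The isotropic means of $e_X^2e_Z^2$ and $e_X^4e_Z^2$ are $1/15$ and $1/35$. It follows that $\langle e_Xe_Z\rangle=(\pi/10)\langle\mathcal S\rangle$ in both channels, and that

$$
\langle e_X^2e_Z^2\rangle_{\pi\pi}=\frac{3+4\mu^2}{35(1+2\mu^2)},\qquad
\langle e_X^2e_Z^2\rangle_{ee}=\frac{2+5\mu^2}{35(1+2\mu^2)}.
\tag{B.6}
$$

The mass average of the second expression is $13/210$, which completes Eq. (4.8).

## Appendix C: Polarization in Tau Decays

An unpolarized $\tau^-$ decays to $N$ and a system of momentum $Q$ at a rate proportional to $\tilde p\cdot V$, where

$$
V=p_\tau+\frac{2\,(p_\tau\cdot Q)}{Q^2}\,Q\quad(\text{spin }1),\qquad
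V=2\,(p_\tau\cdot Q)\,Q-Q^2p_\tau\quad(\text{spin }0).
\tag{C.1}
$$

In the HNL rest frame $\vec p_\tau=\vec Q$, so $\vec V$ is a positive multiple of $\vec p_\tau$. Thus $P=-|\vec V|/V^0<0$ in every channel. This is also the sign for $D_s\to\tau N$, so in this approximation all of these sources add.

The taus are in fact polarized in the $D_s$ frame. For $\tau\to N\pi$ with $m_\pi$ neglected, this can be included exactly. Here $V\propto Q$ for any tau spin, so the HNL spin points along $\vec p_\tau$.

Take the $D_s$ as the parent. In its frame, the tau has rapidity $\chi_0=\ln(m_{D_s}/m_\tau)=0.102$. The triangle inequality shows that the HNL rapidity in that frame is at least $\chi-\chi_0$. The hyperbolic law of sines limits the angle between the tau and the $D_s$, seen from the HNL, to $\psi=\arcsin(\sinh\chi_0/\sinh\chi)$. Because $F_0$ is increasing, Eq. (3.7) gives

$$
|\bar h|\ge\cos\psi\;F_0(\chi-\chi_0).
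\tag{C.2}
$$

This equals 0.48 at $M_N=300$ MeV and 0.15 at 1 GeV, close to the estimates 0.50 and 0.18 in Table 3.1. We have not derived the corresponding bound for the sum over all tau decay channels.
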